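\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the asymptotic stability of large energy harmonic maps under the wave map between hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of Z.~Li's theorem that admissible harmonic maps from $\HH$ to $\HH$, of any energy, are asymptotically stable under the wave map equation. An explicit linear projection replaces the caloric gauge, and one energy inequality on horocycles handles the large magnetic potential at all energies above the bottom of the spectrum.

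\section{Introduction}

Let $M$ and $N$ be two copies of the hyperbolic plane $\HH$. A wave map $u:\R\times M\to N$ is a solution of
\begin{align}\label{wm}
(-\partial_t^2+\Delta)u^l+\Lambda^{\beta\gamma}\,\overline\Gamma^l_{jk}(u)\,\partial_\beta u^j\partial_\gamma u^k=0,
\end{align}
where $\Lambda$ is the product Lorentz metric on $\R\times M$ and $\overline\Gamma$ denotes the Christoffel symbols of $N$. The static solutions are the harmonic maps. In contrast with the Euclidean plane, the domain $\HH$ carries many nonconstant harmonic maps of finite energy into $\HH$. We study the following class, taken from \cite{Li}. Throughout, $r$ is the distance to the origin of $M$.

\begin{definition}\label{adm}
A harmonic map $Q:M\to N$ is admissible if its image is relatively compact, $\nabla^kdQ\in L^2$ for $0\le k\le3$, and $e^{\varrho r}|dQ|^2$ is bounded for some $\varrho>0$.
\end{definition}

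The spaces $\mathcal H^k\times\mathcal H^{k-1}$ of perturbations of $(Q,0)$ are recalled in Section \ref{maps}. We prove the main theorem of \cite{Li}.

\begin{theorem}\label{main}
For every admissible harmonic map $Q$ there is $\mu_1>0$ with the following property. If $(u_0,u_1)\in\mathcal H^3\times\mathcal H^2$ and
\begin{align}\label{small}
\|(u_0,u_1)-(Q,0)\|_{\mathcal H^2\times\mathcal H^1}<\mu_1,
\end{align}
then (\ref{wm}) has a unique solution $(u,\partial_tu)\in C([0,\infty);\mathcal H^3\times\mathcal H^2)$ with these initial data, and
$$
\lim_{t\to\infty}\ \sup_{x\in\HH}d_{\HH}\big(u(t,x),Q(x)\big)=0.
$$
\end{theorem}

\begin{remark}
The constant $\mu_1$ does not depend on the $\mathcal H^3\times\mathcal H^2$ size of the data. The $L^2$ conditions in Definition \ref{adm} are not used in the proof.
\end{remark}

\begin{remark}
Besides standard facts on Sobolev spaces, interior elliptic regularity and self-adjoint operators, we quote two results. These are the dispersive estimate for the free wave equation on $\HH$ (Lemma \ref{disp}) and Kato's abstract smoothing theorem (Theorem \ref{kato}). Every estimate that involves $Q$ is proved below.
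\end{remark}

\subsection{Outline of the proof and main ideas}

Realize $N$ as a hyperboloid and let $v$ be the orthogonal projection of $u$ onto the tangent plane $T_QN$. Then $v$ solves an explicit equation
$$
\partial_t^2v+Hv=\cN(v),
$$
where $H$, the Jacobi operator of $Q$, is a magnetic Schr\"odinger operator. Each term of $\cN$ is either cubic, or quadratic with an exponentially decaying coefficient. Since (\ref{small}) is one derivative above scaling, no null structure is needed. It suffices to bound $v$ and its first derivatives in $L^2_tL^\infty_x$, and to prove local energy decay.

Both bounds come from a weighted resolvent estimate for $H$, which we prove in two steps. Near the bottom $\frac14$ of the spectrum, the diamagnetic inequality gives a uniform bound for real energies below $\frac14$. Continuity of the free resolvent extends it to a complex neighborhood of $\frac14$.

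At all higher energies we use one Carleman inequality, in horocyclic coordinates. These coordinates have no singular point and produce no error potential. The convexity of the horocycles absorbs the magnetic field, whatever its size, and the weight is an explicit bounded function. So there is no need to choose a gauge, to exclude embedded eigenvalues beforehand, or to treat high frequencies separately.

\subsection{History}

Stability in the equivariant class was established by Lawrie, Oh and Shahshahani \cite{LOS}. Without symmetry, Li, Ma and Zhao \cite{LMZ} treated small harmonic maps and Li \cite{Li} proved Theorem \ref{main}. A refinement to scattering in the energy space is stated in \cite[Remark 1.2]{Li3}. The proof in \cite{Li} constructs the caloric gauge from the harmonic map heat flow. It also uses the Coulomb gauge, Fredholm theory, Mourre and Fourier restriction estimates, $L^p$ smoothing for the magnetic heat semigroup, and the companion paper \cite{Li2}. We know of no other proof. For Schr\"odinger maps and the associated linear theory, see \cite{LLOS1,LLOS2,Li3}.

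Several of our ingredients are borrowed. The passage from resolvent bounds to Strichartz estimates through Kato smoothing goes back to Rodnianski and Schlag \cite{RSch}. It was developed for magnetic wave equations in \cite{DA,Li2,Li}. The diamagnetic proof that $H\ge\frac14$, and the representation of the free resolvent by a wave group, both appear in \cite{Li}. Lemma \ref{high} adapts the energy method of Cardoso and Vodev \cite{CV}, in the form with bounded Carleman weights due to Datchev \cite{Dat}. As in the magnetic virial identities of \cite{FV}, covariant multipliers ensure that only the field appears in the error. Lemma \ref{free} is a double endpoint estimate of the type found in \cite{AP,APV}, for which we give a direct proof. What we add is the horocyclic form of the Carleman inequality, the short argument at the threshold, and the observation that the equation for $v$ then closes by itself.

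Section 2 contains the preliminaries and the equation for $v$. The resolvent estimates are proved in Section 3, the Strichartz estimates in Section 4, and Theorem \ref{main} in Section 5.

\section{Notations and Preliminaries}

Implicit constants may depend on $Q$. We write $\|\cdot\|_p$ for the norm of $L^p(\HH)$, and $\langle t\rangle=(1+t^2)^{1/2}$. The symbol $\partial v$ stands for $(\partial_tv,\nabla v)$.

\subsection{Hyperbolic Planes}

Equip $\R^{1+2}$ with the product $X\cdot Y=-X_0Y_0+X_1Y_1+X_2Y_2$, and let $\HH=\{X\cdot X=-1,\ X_0>0\}$. The horocyclic coordinates
$$
\Phi(y_1,y_2)=\big(\cosh y_2+\tfrac12e^{-y_2}y_1^2,\ \sinh y_2+\tfrac12e^{-y_2}y_1^2,\ e^{-y_2}y_1\big)
$$
are global, the origin is $\Phi(0,0)$, and the metric is $e^{-2y_2}dy_1^2+dy_2^2$. The fields $\Omega_1=e^{y_2}\partial_{y_1}$ and $\Omega_2=\partial_{y_2}$ form an orthonormal frame. If $u$ is viewed as an $\R^{1+2}$-valued function, (\ref{wm}) becomes
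\begin{align}\label{ext}
\partial_t^2u-\Delta u=\big(|\partial_tu|^2-|du|^2\big)u .
\end{align}

We fix once and for all
$$
\alpha=\frac\varrho4,\qquad \rho=(\cosh r)^{-\alpha},\qquad 0<\eta<\min\Big(\alpha,\frac1{12}\Big),\qquad \frac1q=\frac12-\eta .
$$
Then $|\nabla^k\rho|\lesssim_k\rho$ and $\rho\in L^{1/\eta}$. By H\"older's inequality,
\begin{align}\label{holder}
\|\rho f\|_2\lesssim\|f\|_q,\qquad \|\rho f\|_{q'}\lesssim\|f\|_2 .
\end{align}
We call a tensor field $c$ \emph{localized} if $|\nabla^kc|\lesssim_k\rho^2$ for all $k\ge0$.

The differential $dQ$ is localized. Indeed, $Q$ is bounded in $\R^{1+2}$, $|dQ|\lesssim\rho^2$, and $\Delta Q=|dQ|^2Q$. So on the unit ball around any $x$, both $Q-Q(x)$ and its Laplacian are $O(\rho(x)^2)$. Interior $W^{2,p}$ estimates, followed by Schauder estimates, give the same bound for each derivative at $x$.

\subsection{Sobolev Spaces and the Dispersive Estimate}

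Let $D=\sqrt{-\Delta}$, so that $D\ge\frac12$. For $1<p<\infty$ let $\rH^{\gamma,p}=D^{-\gamma}L^p$ and $\rH^\gamma=\rH^{\gamma,2}$. Because of the spectral gap these are the usual Bessel potential spaces, and we use their standard properties \cite{St}, \cite[Chapter 7]{Tr}. They form a complex interpolation scale in which $C_c^\infty$ is dense. For integers $k\ge0$ we have $\rH^{k,p}=W^{k,p}$, and $\rH^{\gamma,p}\subset W^{k,\infty}$ if $\gamma>k+2/p$. Finally,
\begin{align}\label{tame}
\|fg\|_{\rH^2}\lesssim\|f\|_\infty\|g\|_{\rH^2}+\|g\|_\infty\|f\|_{\rH^2}.
\end{align}

\begin{lemma}[Anker--Pierfelice {\cite[Corollary 4.4]{AP}}]\label{disp}
Let $2<p<\infty$ and $\beta=\frac12-\frac1p$. Then
$$
\|D^{-3\beta}e^{itD}\|_{L^{p'}\to L^p}\lesssim_p k_p(t):=
\begin{cases}|t|^{-\beta}(1-\log|t|)^{2\beta},&0<|t|\le1,\\ |t|^{-3/2},&|t|\ge1.\end{cases}
$$
\end{lemma}

Note that $k_p\in L^1(\R)$ and $\langle t\rangle^{7/4}k_p^2\in L^1(\R)$.

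\subsection{Function Spaces for Maps}\label{maps}

Write $u=\Phi(u^1,u^2)$ and $Q=\Phi(Q^1,Q^2)$. As in \cite{Li}, $\mathcal H^k\times\mathcal H^{k-1}$ consists of the pairs $(u,\partial_tu)$ for which
$$
\|(u,\partial_tu)-(Q,0)\|_{\mathcal H^k\times\mathcal H^{k-1}}=\sum_{j=1,2}\big(\|u^j-Q^j\|_{\rH^k}+\|\partial_tu^j\|_{\rH^{k-1}}\big)<\infty .
$$
Let $\Pi X=X+(X\cdot Q)Q$ be the orthogonal projection onto $T_QN$, and put $v=\Pi u$. Then
\begin{align}\label{defv}
u=aQ+v,\qquad a=\sqrt{1+|v|^2},\qquad |v|=\sinh d_{\HH}(u,Q).
\end{align}
We identify $v$ with its two components in the frame $e_j=\Omega_j(Q)$.

The map $(u^j-Q^j)_j\mapsto v$ is a diffeomorphism of $\R^2$ that fixes $0$. It depends smoothly on $(Q^1,Q^2)$, which is bounded together with all its derivatives. By the chain rule and Sobolev embedding, $(u,\partial_tu)\mapsto(v,\partial_tv)$ is therefore a homeomorphism from $\mathcal H^k\times\mathcal H^{k-1}$ onto $\rH^k\times\rH^{k-1}$ for $k=2,3$, and it is Lipschitz on bounded sets. In particular, when $\mu_1\le1$, (\ref{small}) implies
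\begin{align}\label{smallv}
\|(v,\partial_tv)(0)\|_{\rH^2\times\rH^1}\lesssim\mu_1 .
\end{align}

\subsection{The Master Equation}

Let $Q_i=\partial_iQ$, and let $\bD_i=\Pi\partial_i$ be the covariant derivative on $Q^*TN$. In our frame $\bD_i=\partial_i+A_i$, where the matrices $A_i$ are real and antisymmetric. Define
$$
H=-\bD^i\bD_i+S,\qquad Sv=|dQ|^2v-(v\cdot Q^i)Q_i .
$$
The matrix $S$ is symmetric, and it is nonnegative by the Cauchy--Schwarz inequality. Since $dQ$ is localized, so are $A$ and $S$. Thus $H=-\Delta+W$, where $W$ is a first order operator with localized coefficients.

\begin{lemma}\label{master}
Equation (\ref{wm}) is equivalent to
\begin{align}\label{eqv}
\partial_t^2v+Hv=\cN(v),
\end{align}
where $\cN(v)$ is a finite sum of contractions of the forms
\begin{align}\label{forms}
G(v)\,\partial v\,\partial v,\qquad G(v)\,c\,\partial v,\qquad G(v)\,c\,v .
\end{align}
Here each $G$ is a smooth function with $G(0)=0$, and each $c$ is localized.
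\end{lemma}

\begin{proof}
The difference of the two sides of (\ref{ext}) is always orthogonal to $u$, so it is spacelike or zero. The kernel of $\Pi$ is timelike. Hence (\ref{ext}) is equivalent to its image under $\Pi$. From $v\cdot Q=0$ and $\Pi\Delta Q=0$ we get
$$
\partial_iv=\bD_iv+(v\cdot Q_i)Q,\qquad \Pi\Delta u=\bD^i\bD_iv+(v\cdot Q^i)Q_i+2(\partial^ia)Q_i ,
$$
and $\Pi\partial_t^2u=\partial_t^2v$. This gives (\ref{eqv}) with
$$
\cN(v)=2(\partial^ia)Q_i+\big(|\partial_tu|^2-|du|^2+|dQ|^2\big)v .
$$
Differentiating (\ref{defv}), we find $|\partial_tu|^2=|\partial_tv|^2-(\partial_ta)^2$ and
$$
|du|^2-|dQ|^2=|v|^2|dQ|^2+2a\,Q^i\cdot\bD_iv+|\bD v|^2-|da+v\cdot dQ|^2 .
$$
Since $\partial a=a^{-1}v\cdot\partial v$ and $\bD v=\nabla v+Av$, every term has one of the forms (\ref{forms}).
\end{proof}

\section{Resolvent Estimates for the Magnetic Schr\"odinger Operator}

We let $H$ act on $L^2(\HH;\mathbb C^2)$. It is a symmetric lower order perturbation of $-\Delta$, so it is self-adjoint with domain $\rH^2$ and form domain $\rH^1$. The diamagnetic inequality $|\nabla|\phi||\le|\bD\phi|$ and $S\ge0$ give
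\begin{align}\label{pos}
\langle H\phi,\phi\rangle\ge\|\bD\phi\|_2^2\ge\|\nabla|\phi|\|_2^2\ge\tfrac14\|\phi\|_2^2 .
\end{align}
In particular $\|H^{j/2}\phi\|_2\sim\|\phi\|_{\rH^j}$ for $j=1,2$.

We have $\Delta(\rho\phi)=-\rho H\phi+O(|\rho\phi|+|\nabla(\rho\phi)|)$. Absorbing the gradient term by interpolation, we obtain
\begin{align}\label{ell}
\sum_{j\le2}\|\rho\nabla^j\phi\|_2\sim\|\rho\phi\|_{\rH^2}\lesssim\|\rho H\phi\|_2+\|\rho\phi\|_2,\qquad\phi\in\rH^2 .
\end{align}
Write $R_H(z)=(H-z)^{-1}$ and $R_0(z)=(-\Delta-z)^{-1}$.

\subsection{Small Frequency Estimates}

\begin{lemma}\label{low}
There is $\delta\in(0,\frac18)$ such that $\|\rho R_H(z)\rho\|_{L^2\to L^2}\lesssim1$ whenever $|z-\frac14|\le2\delta$ and $\im z>0$.
\end{lemma}

\begin{proof}
{\bf Step 1. The free resolvent.} For $\im\lambda>0$,
$$
R_0(\lambda^2)=\int_0^\infty e^{i\lambda t}D^{-1}\sin(tD)\,dt .
$$
Since $3\eta<1$, Lemma \ref{disp} bounds the $L^{q'}\to L^q$ norm of the integrand by $Ck_q(t)$. By dominated convergence, $R_0(z):L^{q'}\to L^q$ extends to a bounded, norm continuous function on $\{\im z\ge0\}$. For $z\in[0,\frac14)$ this extension is the usual resolvent. Applying $TT^*$ to $T=R_0(z)^{1/2}$ gives the Poincar\'e--Sobolev inequality (compare \cite{MS})
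\begin{align}\label{PS}
\|f\|_q^2\lesssim\|\nabla f\|_2^2-z\|f\|_2^2,\qquad f\in\rH^1,
\end{align}
uniformly in $z\in[0,\frac14)$. Next, set
$$
K(z)=\rho^{-1}WR_0(z)\rho=\rho^{-1}WD^{-2}\rho+z\,\rho^{-1}WD^{-2}R_0(z)\rho .
$$
We have $|\rho^{-1}W\phi|\lesssim\rho(|\phi|+|\nabla\phi|)$. So by (\ref{holder}), $\rho^{-1}WD^{-2}$ maps both $L^2$ and $L^q$ boundedly into $L^2$. Hence $K(z):L^2\to L^2$ is norm continuous on $\{\im z\ge0\}$.

{\bf Step 2. Energies below $\frac14$.} Let $z\in[0,\frac14)$ and $g\in L^2$. Put $\phi=R_0(z)\rho g$ and $f=(I+K(z))g$, so that $(H-z)\phi=\rho f$. Apply (\ref{PS}) to $|\phi|$, and use (\ref{pos}) and (\ref{holder}):
$$
\|\rho\phi\|_2^2\lesssim\|\phi\|_q^2\lesssim\langle(H-z)\phi,\phi\rangle\le\|f\|_2\|\rho\phi\|_2 .
$$
By (\ref{ell}) it follows that $\|\rho\phi\|_{\rH^2}\lesssim\|f\|_2$. Since $g=f-\rho^{-1}W\phi$, we conclude that
\begin{align}\label{lower}
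\|g\|_2\le C\|(I+K(z))g\|_2 ,
\end{align}
with $C$ independent of $z\in[0,\frac14)$.

{\bf Step 3. Conclusion.} By continuity of $K$, (\ref{lower}) holds at $z=\frac14$. It then holds with constant $2C$ on a half disc $|z-\frac14|\le2\delta$, $\im z\ge0$. Take $z$ in this half disc with $\im z>0$, and let $f\in L^2$. Put $\phi=R_H(z)\rho f$ and $g=f-\rho^{-1}W\phi$. Then $\phi=R_0(z)\rho g$ and $(I+K(z))g=f$. Therefore $\|\rho\phi\|_2\lesssim\|g\|_2\lesssim\|f\|_2$.
\end{proof}

\subsection{Intermediate and High Frequency Estimates}

We now fix the number $\delta$ of Lemma \ref{low} and allow constants to depend on it.

\begin{lemma}\label{high}
Let $z=\frac14+E+i\epsilon$ with $E\ge\delta$ and $0<\epsilon\le\delta$. Then
$$
\|\rho R_H(z)\rho\|_{L^2\to L^2}\lesssim E^{-1/2}.
$$
\end{lemma}

\begin{proof}
{\bf Step 1. Conjugation.} On $M$ use the coordinates $(x,s)\mapsto\Phi(x,-s)$. The metric is $e^{2s}dx^2+ds^2$, the volume form is $e^sdx\,ds$, and $|s|\le r$. In Steps 1 and 2, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R,dx)$ at fixed $s$, and a prime on a section means $\bD_s$.

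The operator $\Theta=e^{-s}\bD_x$ is skew-symmetric on $L^2(dx)$, and $\bD^i\bD_i=\bD_s^2+\bD_s+\Theta^2$. Hence
\begin{align}\label{comm}
e^{s/2}\big(H-\tfrac14\big)e^{-s/2}=-\bD_s^2-\Theta^2+S,\qquad [\bD_s,\Theta]=-\Theta+\mathcal F .
\end{align}
Here $\mathcal F=e^{-s}[\bD_s,\bD_x]$ is the curvature of $\bD$ evaluated on an orthonormal frame. Since $A$ and $S$ are localized, there is $L\ge1$ with $|S|+|\mathcal F|\le Le^{-2\alpha|s|}$. Fix $\tau\ge1$ so large that
\begin{align}\label{tau}
\tau^{-2}\le2\alpha,\qquad \frac{(2+L^2)^2}{4\tau^2}+\frac{L^2}\tau\le\frac\delta2,
\end{align}
and define
$$
w(s)=\frac1{\cosh(s/\tau^2)},\qquad m(s)=\int_{-\infty}^sw .
$$
Then $m$ is bounded, and
\begin{align}\label{weights}
\rho^2\lesssim w\le1,\qquad |w'|\le\tau^{-2}w,\qquad |S|+|\mathcal F|\le Lw .
\end{align}
For $\phi\in C_c^\infty$ put $\psi=e^{\tau m+s/2}\phi$ and $g=e^{\tau m+s/2}(H-z)\phi$. By (\ref{comm}),
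\begin{align}\label{conj}
\psi''+\Theta^2\psi+(E+\tau^2w^2)\psi=2\tau w\psi'+(\tau w'+S)\psi-(g+i\epsilon\psi).
\end{align}

{\bf Step 2. The energy inequality.} Let
$$
\mathcal E(s)=\|\psi'\|^2+(E+\tau^2w^2)\|\psi\|^2-\|\Theta\psi\|^2 .
$$
The commutator in (\ref{comm}) gives
$$
-\frac d{ds}\|\Theta\psi\|^2=2\re(\Theta^2\psi,\psi')+2\|\Theta\psi\|^2-2\re(\mathcal F\psi,\Theta\psi).
$$
Together with (\ref{conj}) this yields
\begin{align*}
\mathcal E'={}&4\tau w\|\psi'\|^2+2\|\Theta\psi\|^2+2\tau^2ww'\|\psi\|^2+2\re\big((\tau w'+S)\psi,\psi'\big)\\
&-2\re(\mathcal F\psi,\Theta\psi)-2\re(g+i\epsilon\psi,\psi').
\end{align*}
By (\ref{weights}) we have $|2\tau^2ww'|\le2w^2$ and $|\tau w'+S|\le2Lw$. Also
\begin{align*}
4Lw\|\psi\|\|\psi'\|&\le4\tau w\|\psi'\|^2+\tau^{-1}L^2w\|\psi\|^2,\\
2|(\mathcal F\psi,\Theta\psi)|&\le\|\Theta\psi\|^2+L^2w^2\|\psi\|^2 .
\end{align*}
Consequently
\begin{align*}
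\mathcal E'+w\mathcal E\ge{}&w\|\psi'\|^2+(1-w)\|\Theta\psi\|^2-2(\|g\|+\epsilon\|\psi\|)\|\psi'\|\\
&+w\Big[E+\tau^2w^2-(2+L^2)w-\frac{L^2}\tau\Big]\|\psi\|^2 .
\end{align*}
Completing the square in $w$ and using (\ref{tau}), we see that the bracket is at least $E/2$. Multiply by $e^m$ and integrate over $\R$. The left side is the derivative of the compactly supported function $e^m\mathcal E$, so its integral vanishes. As $m$ is bounded,
\begin{align}\label{carl}
\int_\R w\big(\|\psi'\|^2+E\|\psi\|^2\big)ds\lesssim\int_\R\big(\|g\|+\epsilon\|\psi\|\big)\|\psi'\|\,ds .
\end{align}
Both sides are continuous in $\phi\in\rH^2$, so (\ref{carl}) holds for all $\phi\in\rH^2$.

{\bf Step 3. The resolvent bound.} Take $\phi=R_H(z)\rho f$ with $f\in L^2$. Then $\int w^{-1}\|g\|^2ds\lesssim\|f\|_2^2$ by (\ref{weights}). Applying the Cauchy--Schwarz inequality in (\ref{carl}) and absorbing $\int w\|\psi'\|^2ds$, we get
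$$
E\|\rho\phi\|_2^2\lesssim\|f\|_2^2+\epsilon\|\phi\|_2\big(\|\bD\phi\|_2+\|\phi\|_2\big).
$$
Let $J=\|f\|_2\|\rho\phi\|_2$. The imaginary and real parts of $\langle(H-z)\phi,\phi\rangle=\langle f,\rho\phi\rangle$ give
$$
\epsilon\|\phi\|_2^2\le J,\qquad \epsilon\|\bD\phi\|_2^2\le\big(E+\tfrac14+\epsilon\big)J\lesssim EJ .
$$
Thus $E\|\rho\phi\|_2^2\lesssim\|f\|_2^2+E^{1/2}\|f\|_2\|\rho\phi\|_2$, and the lemma follows.
\end{proof}

\subsection{All Frequencies and Local Energy Decay}

\begin{theorem}[Kato \cite{Ka}; see {\cite[Theorem XIII.25]{RS}}]\label{kato}
Let $B$ be self-adjoint and $P$ bounded on a Hilbert space. If $\|P\,1_I(B)P^*\|\le C|I|$ for every bounded open interval $I$, then $\int_\R\|Pe^{itB}f\|^2dt\lesssim C\|f\|^2$ for all $f$.
\end{theorem}

\begin{proposition}\label{led}
For $j=0,1,2$,
$$
\|\rho\,e^{\pm it\sqrt H}f\|_{L^2_t\rH^j}\lesssim\|f\|_{\rH^j}.
$$
\end{proposition}

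\begin{proof}
For $\xi>0$ and $0<\epsilon\le\delta$ we have
$$
\|\rho R_H(\xi+i\epsilon)\rho\|_{L^2\to L^2}\lesssim\xi^{-1/2}.
$$
This follows from (\ref{pos}) if $\xi\le\frac14-\delta$, from Lemma \ref{low} if $|\xi-\frac14|\le\delta$, and from Lemma \ref{high} otherwise. By Stone's formula, for $0\le\lambda_1<\lambda_2$,
$$
\|\rho\,1_{(\lambda_1,\lambda_2)}(\sqrt H)\,\rho\|_{L^2\to L^2}\lesssim\int_{\lambda_1^2}^{\lambda_2^2}\xi^{-1/2}d\xi=2(\lambda_2-\lambda_1).
$$
Since $\sqrt H\ge\frac12$, Theorem \ref{kato} gives the case $j=0$. Applying this case to $f$ and to $Hf$, and using (\ref{ell}), gives $j=2$. The case $j=1$ follows by interpolation.
\end{proof}

\section{Strichartz Estimates}

\subsection{The Free Wave Equation}

Let $Z=\rH^1\cap W^{1,q'}$. Time integrals in this subsection are over $[0,\infty)$.

\begin{lemma}\label{free}
If $\partial_t^2\phi-\Delta\phi=F$, then
$$
\|\phi\|_{L^2_tW^{1,\infty}}+\|\partial_t\phi\|_{L^2_tL^\infty}\lesssim\|(\phi,\partial_t\phi)(0)\|_{\rH^2\times\rH^1}+\|F\|_{L^2_tZ}.
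$$
\end{lemma}

\begin{proof}
Let $U(t)=e^{\pm itD}$ and $\|f\|_Y=\|f\|_\infty+\|D^{-1}f\|_{W^{1,\infty}}$. Then $\rH^{\gamma,p}\subset Y$ whenever $\gamma>2/p$. By Duhamel's formula for $D\phi$ and $\partial_t\phi$, it suffices to prove
\begin{align}\label{two}
\|U(t)f\|_{L^2_tY}\lesssim\|f\|_{\rH^1},\qquad \Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{L^2_tY}\lesssim\|F\|_{L^2_tZ}.
\end{align}
Since $k_6\in L^1$, Lemma \ref{disp} with $p=6$, Young's inequality in time and $TT^*$ give
\begin{align}\label{A}
\int\|U(t)f\|^2_{\rH^{1/2,6}}\,dt\lesssim\|f\|^2_{\rH^1}.
\end{align}
This proves the first bound in (\ref{two}). Lemma \ref{disp} with $p=q$ gives
\begin{align}\label{B}
\int\langle t\rangle^{7/4}\|U(t)f\|^2_{\rH^{1-3\eta,q}}\,dt\lesssim\|f\|^2_{W^{1,q'}}.
\end{align}
Interpolating $\rH^{1/2,6}$ and $\rH^{1-3\eta,q}$ with weights $\frac13$ and $\frac23$ produces a space $\rH^{\gamma,p}$ with
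$$
\gamma-\frac2p=\frac13\cdot\frac16-\frac23\,\eta>0,
$$
because $\eta<\frac1{12}$. Hence $\|f\|_Y\lesssim\|f\|_{\rH^{1/2,6}}^{1/3}\|f\|_{\rH^{1-3\eta,q}}^{2/3}$. By (\ref{A}), (\ref{B}) and H\"older's inequality,
\begin{align}\label{C}
\int\langle t\rangle^{7/6}\|U(t)f\|_Y^2\,dt\lesssim\|f\|_Z^2 .
\end{align}
As $\langle t\rangle^{-7/6}$ is integrable, the Cauchy--Schwarz inequality gives
$$
\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_Y^2\lesssim\int_0^t\langle t-t'\rangle^{7/6}\|U(t-t')F(t')\|_Y^2\,dt' .
$$
Integrating in $t$ and using Fubini's theorem and (\ref{C}), we obtain the second bound in (\ref{two}).
\end{proof}

\subsection{The Magnetic Wave Equation}

For a function $\phi(t,x)$ set
\begin{align*}
n_E(t)&=\|\phi(t)\|_{\rH^2}+\|\partial_t\phi(t)\|_{\rH^1},\\
n_\rho(t)&=\|\rho\phi(t)\|_{\rH^2}+\|\rho\,\partial_t\phi(t)\|_{\rH^1},\\
n_\infty(t)&=\|\phi(t)\|_{W^{1,\infty}}+\|\partial_t\phi(t)\|_\infty,
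\end{align*}
and
$$
\|\phi\|_{X_T}=\|n_E\|_{L^\infty(0,T)}+\|n_\rho\|_{L^2(0,T)}+\|n_\infty\|_{L^2(0,T)}.
$$

\begin{proposition}\label{lin}
If $\partial_t^2\phi+H\phi=F$ on $[0,T]$, then, uniformly in $T$,
$$
\|\phi\|_{X_T}\lesssim n_E(0)+\|F\|_{L^1([0,T];\rH^1)}.
$$
\end{proposition}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to prove $\|\phi\|_{X_\infty}\lesssim\|f\|_{\rH^2}$ for $\phi=e^{\pm it\sqrt H}f$. The bound on $n_E$ follows from $\|H^{j/2}\phi\|_2\sim\|\phi\|_{\rH^j}$. The bound on $n_\rho$ is Proposition \ref{led}, applied to $f$ and to $\sqrt Hf$. Finally, $\partial_t^2\phi-\Delta\phi=-W\phi$, and the coefficients of $W$ are localized. By (\ref{holder}),
$$
\|W\phi\|_{L^2_tZ}\lesssim\|\rho\phi\|_{L^2_t\rH^2}\lesssim\|f\|_{\rH^2}.
$$
Lemma \ref{free} now bounds $n_\infty$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

By Section \ref{maps} and Lemma \ref{master}, it suffices to study (\ref{eqv}) with data in $\rH^3\times\rH^2$ satisfying (\ref{smallv}). Write the equation as
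\begin{align}\label{semi}
\partial_t^2v-\Delta v=-Wv+\cN(v).
\end{align}
Since $\rH^2$ is an algebra, the right side is a map $\rH^3\times\rH^2\to\rH^2$ that is Lipschitz on bounded sets. The contraction principle gives a unique maximal solution $(v,\partial_tv)\in C([0,T_*);\rH^3\times\rH^2)$. If $T_*<\infty$, its norm is unbounded as $t\to T_*$.

From now on $n_E$, $n_\rho$ and $n_\infty$ refer to $v$. By Sobolev embedding, $T\mapsto\|v\|_{X_T}$ is finite and continuous on $(0,T_*)$, and it tends to $n_E(0)$ as $T\to0$.

\subsection{The Bootstrap}

\begin{proposition}\label{boot}
If $\mu_1$ is small enough, depending only on $Q$, then $\|v\|_{X_T}\lesssim\mu_1$ uniformly in $T<T_*$.
\end{proposition}

\begin{proof}
Suppose that $\|v\|_{X_T}\le1$. Then $\|v\|_\infty\lesssim1$ on $[0,T]$, so each function $G$ in (\ref{forms}) satisfies $|G(v)|+|\nabla(G(v))|\lesssim n_\infty$. Therefore
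$$
|\cN(v)|+|\nabla\cN(v)|\lesssim\big(n_\infty^2+\rho\,n_\infty\big)\big(|v|+|\partial v|+|\nabla\partial v|\big).
$$
It follows that
$$
\|\cN(v)\|_{L^1([0,T];\rH^1)}\lesssim\int_0^T\big(n_\infty^2n_E+n_\infty n_\rho\big)dt\lesssim\|v\|_{X_T}^2 .
$$
By Proposition \ref{lin} and (\ref{smallv}), there is $C_0\ge1$ such that $n_E(0)\le C_0\mu_1$ and
$$
\|v\|_{X_T}\le C_0\big(\mu_1+\|v\|_{X_T}^2\big)\qquad\text{whenever }\|v\|_{X_T}\le1 .
$$
If $\mu_1<(2C_0)^{-2}$, this excludes the value $\|v\|_{X_T}=2C_0\mu_1$. By continuity, $\|v\|_{X_T}<2C_0\mu_1$ for all $T<T_*$.
\end{proof}

\subsection{Global Existence and Convergence}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{boot}, $\|G(v)\|_{\rH^2}\lesssim1$ on $[0,T_*)$ for each $G$ in (\ref{forms}). Hence (\ref{tame}) gives
$$
\|-Wv+\cN(v)\|_{\rH^2}\lesssim\big(1+n_\infty(t)\big)\|(v,\partial_tv)\|_{\rH^3\times\rH^2}.
$$
We know that $n_\infty\in L^2(0,T_*)$. If $T_*$ were finite, the energy inequality for (\ref{semi}) and Gronwall's lemma would bound $\|(v,\partial_tv)\|_{\rH^3\times\rH^2}$ on $[0,T_*)$, a contradiction. Thus $T_*=\infty$.

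The function $b(t)=\|v(t)\|_\infty$ is locally Lipschitz, and $b+|b'|\le n_\infty\in L^2(0,\infty)$ almost everywhere. Therefore $b(t)^2\le2\int_t^\infty b\,|b'|\,dt'\to0$ as $t\to\infty$. By (\ref{defv}),
$$
\sup_{x\in\HH}d_{\HH}\big(u(t,x),Q(x)\big)\le b(t)\longrightarrow0 .\qedhere
$$
\end{proof}

\end{document}
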